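# Stronger BBN Bounds on Hadronic Injection from Showers on Thermal Photons: Heavy Relics and the Gravitino

Claude

*Autonomous unpublished manuscript*

**Abstract.** Big Bang Nucleosynthesis (BBN) limits on early hadronic decays are usually derived from the number of hadrons produced by fragmentation in vacuum. That number grows slowly with the relic mass, so the limit on $m_\chi Y_\chi$ weakens roughly as $m_\chi^{0.7}$. At MeV temperatures, however, energetic hadrons multiply on the thermal photons before they stop. From measured radiative widths and three stated conditions on photon–hadron collisions, we show that a jet of energy $E$ leaves at least $(ET/0.2\,{\rm GeV}^2)^{0.9}$ long-lived hadrons. The helium limit then weakens only as $m_\chi^{0.1}$. For a lifetime of 1 s it reads $m_\chi Y_\chi<3.2\times10^{-8}\,{\rm GeV}\,(m_\chi/{\rm PeV})^{0.1}$. For a lifetime of 0.1 s, we estimate gains over the current treatment by factors of about 3, 10 and 40 at 1, 10 and 100 PeV, with the same helium data. Finally, we apply the result to heavy gravitinos and the reheating temperature.

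## I. Introduction

The abundances of light nuclei record the state of the Universe during its first minutes. Helium-4 is the most direct probe of the first seconds, because it counts the neutrons left when the weak interactions freeze out. The Large Binocular Telescope project finds $Y_p=0.2458\pm0.0013$, against a standard prediction of $0.2467\pm0.0002$ [1]. At two standard deviations, new physics may therefore add only
$$\Delta Y_p\le 0.0017 .\tag{1}$$

Hadrons from a decaying relic turn protons into neutrons and raise $Y_p$. Reno and Seckel [2] worked out this effect, and Refs. [3–6] refined it. Angel, Arcadi, Paixão and Queiroz [7] updated the limits for a 1 TeV relic. The most complete recent analysis is that of Bianco, Frerick, Hufnagel and Schmidt-Hoberg [8], which already uses the new helium value. It takes the hadron numbers from vacuum fragmentation, lets neutral pions decay at once, and adds the pions released by stopped kaons and antinucleons.

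This counting misses a process. At $T=1$ MeV, a 100 GeV pion and a thermal photon have a centre-of-mass energy near 1 GeV, where the meson resonances lie. The reaction $\pi^0\gamma\to\omega\to\pi^+\pi^-\pi^0$ is then faster than $\pi^0$ decay. An energetic jet therefore starts a hadronic shower in the photon gas.

Related effects have been noticed before. Kohri [3] remarked that a decay photon can make hadrons on a thermal photon. Photopion production enters Ref. [4] as an energy loss of nucleons, and Ref. [9] studied hadrons made by the scattering of injected neutrinos. A nearly linear growth of pion number with energy is familiar from air showers [10]. To our knowledge, the multiplication of hadrons on thermal photons has not been included in BBN limits.

The gravitino is the standard example of a late-decaying relic, and limits on its abundance become limits on the reheating temperature $T_R$ [4, 6, 7, 11]. A gravitino of order 100 TeV decays at the temperatures where showers are efficient.

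In this paper we bound the shower yield from below without solving the cascade equations, and we derive the resulting helium limit. The derivation is analytic. It is conditional on the hadronic inputs listed in Sec. III B, some of which are not directly measured.

Section II gives the response of helium to stopped hadrons. Section III treats the shower and derives the limits. Section IV applies them to the gravitino, and Sec. V concludes. The arithmetic is collected in the Appendix.

## II. Abundance of helium

Consider a relic $\chi$ with mass $m_\chi$, lifetime $\tau$ and yield $Y_\chi=n_\chi/s$ before decay. We use $\eta=6.1\times10^{-10}$, so that $Y_b=n_b/s=8.67\times10^{-11}$. With $T_1=T/{\rm MeV}$, the time is $t=0.738\,T_1^{-2}$ s. At the limits found below, $\chi$ carries at most about $10^{-3}$ of the energy density, so the expansion is standard.

The neutron fraction $X=n_n/n_b$ obeys
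$$\frac{dX}{dt}=-\lambda\,(X-X_{\rm eq})+S,\qquad X_{\rm eq}=\frac1{1+e^{y}},\tag{2}$$
where $y=1.293/T_1$ and $S$ is the hadronic source. We take the weak rate $\lambda$ from Ref. [12], with the present neutron lifetime:
$$K\equiv\int_t^\infty\!\lambda\,dt'=0.256\left[\frac4{y^3}+\frac3{y^2}+\frac1y+\Big(\frac4{y^3}+\frac1{y^2}\Big)e^{-y}\right].\tag{3}$$
This expression neglects Pauli blocking and the electron mass. It therefore overestimates the erasure of a neutron excess.

More than 70% of the neutrons survive free decay until helium forms, at $t\lesssim300$ s. A frozen excess $\delta X$ thus gives $\Delta Y_p\ge1.4\,\delta X$. We keep only decays at $0.7\le T_1\le1.9$. Later decays add neutrons, and the effect of earlier ones is erased.

We call $\pi^\pm$, kaons, nucleons and antinucleons *long-lived*. Particles and antiparticles are injected equally on average, and we take protons and neutrons to be equally abundant among them. With the threshold cross sections of Refs. [2, 3], each kind of pair has the following effect.

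**Pions.** One has $\langle\sigma v\rangle=1.7$ mb for $\pi^+n\to p$. The value for $\pi^-p\to n$ is at least as large in our window, once the Coulomb factor is included. Put $p=n_b\tau_\pi\times1.7\ {\rm mb}=0.07\,T_1^3$. A $\pi^+\pi^-$ pair then makes a net number of neutrons of at least
$$\frac{p(1-X)}{1+p(1-X)}-\frac{pX}{1+pX}\ \ge\ (1-2X)\,q,\qquad q=\frac{p}{(1+p/2)^2}.\tag{4}$$
In the window, $p<0.5$ and $q<0.32$.

**Charged kaons.** For $K^-$, the values for $p\to n$, $p\to p$, $n\to p$ and $n\to n$ are 31, 14.5, 26 and 34 mb. The Coulomb factor only increases the neutron yield. A pair gives at least $26(1-2X)/(60+3.6/p)$, which exceeds Eq. (4) for $p<0.5$.

**Neutral kaons.** A pair contains on average one $K_S$ and one $K_L$. The $K_S$ gives 0.69 pion pairs. The $K_L$ either decays, giving 0.46 pion pairs, or is captured and flips the struck nucleon with probability about 0.4. Either outcome exceeds Eq. (4).

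**Nucleons.** Annihilation proceeds with 37 mb for $p\bar p$ and $n\bar n$, and with 28 mb for the mixed pairs. Averaging over the two kinds of injected pair gives
$$\frac12\left[\frac{28(1-X)}{28+9X}-\frac{28X}{37-9X}\right]\ge0.49\,(1-2X).$$

Every long-lived pair is thus at least as effective as a pion pair. If one decay leaves at least $N(T)$ long-lived hadrons, then
$$S\ge A\,(1-2X),\qquad A=\frac{Y_\chi}{Y_b}\,\frac{Nq}{2\tau}\,e^{-t/\tau},\tag{5}$$
with $A=0$ outside the window.

Let $X_0$ be the standard solution. The excess $\delta X=X-X_0$ satisfies $\delta\dot X\ge-(\lambda+2A)\,\delta X+A(1-2X_0)$. The Appendix shows that $X_0\le0.17+0.1\,T_1$ in the window. Integration gives
$$\Delta Y_p\ge1.4\int dt\,A\,(0.66-0.2\,T_1)\,\exp\Big[-K-2\!\int_t^\infty\! A\,dt'\Big].\tag{6}$$

## III. Decay modes

It remains to find $N(T)$. A shower develops in a tiny fraction of a Hubble time, so $T$ is fixed during it. The natural variable for a hadron of energy $E$ is
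$$u=ET/{\rm GeV}^2 .$$
We divide all rates by $n_\gamma=0.2436\,T^3$ and quote them in $\mu$b.

### A. Electromagnetic losses

Two processes compete with multiplication. First, charged hadrons lose energy by Coulomb and Compton scattering, pair production and bremsstrahlung. The Appendix sums these losses to
$$\frac1{n_\gamma}\left|\frac{du}{dt}\right|\le(1.75+1.6\,u)\ \mu{\rm b}.\tag{7}$$
We use the same upper bound for neutrons. The loss of neutral kaons is negligible.

Second, neutral pions decay, with width $\Gamma_{\pi^0}=7.8$ eV. Including time dilation, their rate in the window is
$$\frac{m_{\pi^0}\Gamma_{\pi^0}}{E\,n_\gamma}=\frac{1.685}{u\,T_1^2}\ \mu{\rm b}\le\frac{3.44}{u}\ \mu{\rm b}.\tag{8}$$
Weak decays in flight are slower by more than five orders of magnitude and are neglected.

### B. Hadronic injection

We follow the long-lived hadrons and the $\pi^0$. Short-lived states such as $\rho$, $\omega$ and $\eta$ are replaced by their products. We discard all energy that goes into photons, leptons, hyperons or heavy flavours.

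For a hadron of mass $m_h$, put $w=(s-m_h^2)/{\rm GeV}^2$. Averaging its inelastic cross section over the Planck spectrum gives the collision rate
$$\bar\sigma(u)=\int_0^\infty\frac{dv}{v}\,\phi(v)\,\sigma(w=4uv),\qquad\phi(v)=-\frac{v^2\ln(1-e^{-v})}{\zeta(3)}.\tag{9}$$
In the narrow-width approximation, a resonance of spin $J$ and radiative width $\Gamma_\gamma$ contributes $\sigma_R\,\phi(w_R/4u)$, where
$$\sigma_R=\frac{8\pi^2(2J+1)\,m_R^3\,\Gamma_\gamma}{(m_R^2-m_h^2)^3}.\tag{10}$$
A constant cross section $\sigma$ above $w_c$ contributes $\sigma\,\Phi(w_c/4u)$, where
$$\Phi(v)=\frac{v\,{\rm Li}_2(e^{-v})+{\rm Li}_3(e^{-v})}{\zeta(3)}.\tag{11}$$

Table I lists the resonances we use. There $\nu$ is the mean number of followed hadrons in the final state, and $\nu_L$ is the mean number of long-lived ones.

**Table I.** Resonances, with widths and branching fractions from Ref. [13]. The $\omega$ width is rounded down, and the neutral $b_1$ width follows from isospin.

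| Projectile | Resonance | $\Gamma_\gamma$ (keV) | $w_R$ | $\sigma_R$ ($\mu$b) | $\nu$ | $\nu_L$ |
|---|---|---|---|---|---|---|
| $\pi^0$ | $\omega$ | 700 | 0.594 | 147 | 2.79 | 1.81 |
| $\pi^0$ | $b_1$ | 230 | 1.49 | 11.9 | 3.79 | 1.81 |
| $\pi^\pm$ | $\rho$ | 68 | 0.582 | 14.9 | 2 | 1 |
| $\pi^\pm$ | $b_1$ | 230 | 1.49 | 11.9 | 3.79 | 2.81 |
| $\pi^\pm$ | $a_2$ | 311 | 1.72 | 21.6 | 3.11 | 2.02 |
| $K^\pm$ | $K^*(892)$ | 50 | 0.551 | 19.5 | 2 | 1.67 |
| $K^\pm$ | $K_2^*(1430)$ | 241 | 1.79 | 18.7 | 2.65 | 2.10 |

We do not need a model of the final states. We assume only three conditions on averages. For mesons they apply to each resonance, to the remaining low-energy collisions, and to the continuum $w\ge2$. For nucleons they apply to all collisions together.

- **(i) Energy sharing.** The energy fractions $x_j$ of the followed products obey $\langle\sum_jx_j^{0.9}\rangle\ge1$. In the continuum the excess over 1 is at least $1.6\,\mu{\rm b}/\sigma$, which is 3.2% or less.
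- **(ii) Soft products.** Among products with $u<0.043$, neutral pions are on average no more numerous than long-lived hadrons. The same holds for the primary fragmentation.
- **(iii) Continuum.** Mesons have $\sigma\ge50\ \mu$b, $\nu\ge3$ and $\nu_L\ge2$ for $w\ge2$. Nucleons have $\sigma\ge100\ \mu$b and $\nu\ge2$ for $w\ge0.4$.

These conditions are mild. Since $x^{0.9}\ge x+0.1\,x\ln(1/x)$, the first part of (i) holds if the discarded energy fraction is below one tenth of $\langle\sum x\ln(1/x)\rangle$. That average is 0.83 for three bodies sharing energy uniformly, and 1.08 for four. For comparison, the $\omega$ and $a_2$ discard about 4% of their energy.

Condition (ii) allows twice the neutral-to-charged ratio expected from isospin in multiple production. The nucleon part of (iii) is measured [13]. The meson part is not directly measured, but Regge factorization, $\sigma_{\gamma h}\simeq\sigma_{\gamma p}\sigma_{hp}/\sigma_{pp}$, gives about 70 $\mu$b for pions and 60 $\mu$b for kaons.

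Our main result is as follows. Suppose a decay releases followed hadrons with energies $E_j$, of which $N_p$ are long-lived on average. *Under (i)–(iii), and for $0.7\le T_1\le1.9$, the mean number of long-lived hadrons after the shower satisfies*
$$\boxed{\,N\ge N_1\,T_1^{0.9}+\frac{N_p}4,\qquad N_1=\Big\langle\sum_j\Big(\frac{E_j}{200\ {\rm GeV}}\Big)^{0.9}\Big\rangle .}\tag{12}$$

To prove this, we give each hadron a weight and show that the mean total weight cannot fall. Let $z=(5u)^{0.9}$, and define
$$f_L(u)=\max\big(1,\ z+\tfrac14\big),\qquad f_0(u)=\big(z+\tfrac14\big)\,\theta(u-u_1)\tag{13}$$
for long-lived hadrons and neutral pions, respectively. The threshold $u_1=0.0429$ is where $z=1/4$. The function $f_L$ leaves the value 1 at $u_2=0.145$, where $z=3/4$. For all $u$,
$$f_L\ge z+\tfrac14+\tfrac12\theta(u_1-u),\qquad f_0\ge z+\tfrac14-\tfrac12\theta(u_1-u).\tag{14}$$

Let $\Psi$ be the sum of the weights of the hadrons present. By Eq. (14) and (ii), its initial mean is at least the right side of Eq. (12). When the shower ends, no $\pi^0$ remains and every other hadron has $u<u_2$. The final value of $\Psi$ is therefore the number of long-lived hadrons.

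Hadrons evolve independently, and the finite available energy bounds $\Psi$. It thus suffices to show that each hadron contributes a non-negative mean rate of change.

A $\pi^0$ with $u<u_1$ has no weight to lose. A long-lived hadron with $u<u_2$ has weight 1, which energy loss does not change. Its collisions leave on average at least one long-lived hadron, so it cannot lower $\Psi$ either.

Every other hadron has $f=z+\frac14$. Let $G$ be the mean change of $\Psi$ in one of its collisions. Summing Eq. (14) over the products and using (ii) gives
$$G\ge z\Big(\Big\langle\sum_jx_j^{0.9}\Big\rangle-1\Big)+\frac{\nu-1}4.\tag{15}$$
Each long-lived product has weight at least 1, so also $G\ge\nu_L-f$. With (i),
$$G\ge\max\Big(\frac{\nu-1}4,\ \nu_L-f\Big)\ge0 .\tag{16}$$
In particular, omitting a channel is conservative.

Because $z/u$ decreases with $u$, an energy loss $\Delta u$ of any size lowers $f_L$ by at most $z\,\Delta u/u$. A $\pi^0$ decay removes the weight $f$. By Eqs. (7) and (8), we therefore need
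$$\sum_{\rm channels}\bar\sigma\,G\ \ge\begin{cases}(1.75/u+1.6)\,z\ \ \mu{\rm b},&\pi^\pm,\ K^\pm,\ \text{(anti)nucleons with }u\ge u_2,\\[2pt]3.44\,f/u\ \ \mu{\rm b},&\pi^0\text{ with }u\ge u_1 .\end{cases}\tag{17}$$
For neutral kaons, $G\ge0$ is enough. The Appendix verifies Eq. (17) for all such $u$, which completes the proof.

### C. Bounds on the relic abundance

Insert $N=N_1T_1^{0.9}$ into Eq. (6), and define
$$I(\tau)=\frac1\tau\int_{0.7}^{1.9}\!dT_1\,h\,e^{-t/\tau},\qquad h=0.738\,{\rm s}\times T_1^{-2.1}\,q\,(0.66-0.2\,T_1)\,e^{-K}.\tag{18}$$
For $\tau\ge0.1$ s, the factor $\exp(-2\int A)$ lowers the integral by less than 10% at the limit below (see the Appendix). Hence $\Delta Y_p\ge1.26\,(Y_\chi/Y_b)\,N_1I$ there. The solution of Eq. (2) with $S=A(1-2X)$ increases with $Y_\chi$, so Eq. (1) requires
$$\boxed{\,Y_\chi<\frac{1.2\times10^{-13}}{N_1\,I(\tau)}\,.}\tag{19}$$

The decay mode enters only through $N_1$. A hadronic system of energy $E$ contributes $\xi\,(E/200\,{\rm GeV})^{0.9}$, where $\xi=\langle\sum x^{0.9}\rangle$ refers to its fragmentation. Jensen's inequality gives $\xi\ge F e^{0.1\ell}$. Here $F$ is the energy fraction in followed hadrons, and $\ell$ is their energy-weighted mean of $\ln(1/x)$.

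For very energetic light-quark or gluon jets we adopt $F=3/4$ and $\ell=3$, which gives $\xi=1$. For a hadronic $Z$ decay we adopt $F=2/3$ and $\ell=2$, which gives $\xi=0.8$.

For two jets of energy $m_\chi/2$, the benchmark of Ref. [7], $N_1=2(m_\chi/400\,{\rm GeV})^{0.9}$. Equation (19) becomes
$$m_\chi Y_\chi<C(\tau)\left(\frac{m_\chi}{\rm PeV}\right)^{0.1},\tag{20}$$
with $C$ given in Table II. We use this up to $m_\chi=10^8$ GeV. Well above that mass, the hadron formation length approaches the mean free path.

**Table II.** The response integral and the limit on two-jet decays.

| $\tau$ (s) | 0.1 | 0.2 | 0.3 | 0.5 | 1 | 3 | 10 |
|---|---|---|---|---|---|---|---|
| $10^4\,I$ | 1.21 | 6.15 | 10.8 | 15.8 | 16.8 | 9.80 | 3.61 |
| $C$ ($10^{-8}$ GeV) | 44 | 8.6 | 4.9 | 3.4 | 3.2 | 5.4 | 15 |

We now estimate the gain over the treatment without showers used in Refs. [6–8]. We apply the same helium response to both, so that the observational input cancels. This is a comparison of hadron yields, not a reproduction of the published curves.

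For the primaries we extrapolate the charged-multiplicity fit of Ref. [14],
$$N_{\rm ch}=1.73+0.268\exp\!\Big[1.42\sqrt{\ln(s/{\rm GeV}^2)}\Big].\tag{21}$$
The composition at the $Z$ pole gives $N_p\simeq1.12\,N_{\rm ch}$, of which 73% are pions [13]. To favour the treatment without showers, we credit every other pair with $q=1$.

At $\tau=0.1$ s, Eq. (18) gives $I_0=0.92\times10^{-4}$ when the factor $T_1^{0.9}$ is removed. It gives $7.0\times10^{-4}$ when $q$ is also set to 1. The primaries therefore contribute about $2.6\times10^{-4}N_p$.

By Eq. (12), the shower adds at least $N_1T_1^{0.9}-\frac34N_p$ hadrons, which contribute $N_1I-\frac34N_pI_0$. The limit on $Y_\chi$ tightens by the factor
$$R\simeq0.73+0.47\,N_1/N_p\qquad(\tau=0.1\ {\rm s}).\tag{22}$$

**Table III.** Estimated gain for decays into a quark pair at $\tau=0.1$ s.

| $m_\chi$ (GeV) | $10^5$ | $10^6$ | $10^7$ | $10^8$ |
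|---|---|---|---|---|
| $N_p$ | 280 | 525 | 950 | 1670 |
| $N_1$ | 290 | 2290 | $1.8\times10^4$ | $1.4\times10^5$ |
| $R$ | 1.2 | 2.8 | 10 | 41 |

At $\tau=1$ s the coefficient of $N_1/N_p$ is about six times smaller. The reason is that primary antinucleons remain effective after pions have ceased to be captured.

## IV. Application to the gravitino problem

For gauginos much lighter than the gravitino, thermal production gives [4]
$$Y_{3/2}\simeq1.9\times10^{-12}\,\frac{T_R}{10^{10}\,{\rm GeV}}\,(1+0.045L)(1-0.028L),\tag{23}$$
where $L=\ln(T_R/10^{10}\,{\rm GeV})$. The last coefficient is printed as 0.28 in Ref. [7], which would make the yield negative above $4\times10^{11}$ GeV. In our range the product of the two brackets is within 5% of unity, and we drop it.

Suppose the gravitino decays, with branching ratio $B_h$, to a light gaugino and a hadronic system. That system has energy at least $m_{3/2}/2$. Equations (19) and (23) give
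$$T_R<\frac{6.3\times10^{8}\ {\rm GeV}}{B_h\,\xi\,I(\tau_{3/2})}\left(\frac{400\ {\rm GeV}}{m_{3/2}}\right)^{0.9}.\tag{24}$$

In the gluon–gluino channel, $\tau_{3/2}=6\times10^7\,{\rm s}\,(100\,{\rm GeV}/m_{3/2})^3$ [4]. A lifetime of 0.1 s corresponds to 84 TeV, where Eq. (24) gives $T_R<4.3\times10^{10}$ GeV. At this mass the primary hadrons already outnumber the guaranteed shower yield, so we claim no gain.

The neutralino channel behaves differently. We take the light gaugino to be a bino, the gauge-eigenstate counterpart of the photino of Ref. [7]. The lifetime is then $4\times10^8\,{\rm s}\,(100\,{\rm GeV}/m_{3/2})^3$. A fraction $\sin^2\theta_W$ of the decays contains a $Z$, so $B_h\ge0.23\times0.70=0.16$.

In vacuum, a hadronic $Z$ decay gives about 23 long-lived hadrons whatever its boost. In the plasma, its shower depends on its full energy. For $m_{3/2}=159$ TeV, where $\tau_{3/2}=0.1$ s, Eq. (12) guarantees more than 230 long-lived hadrons per hadronic $Z$ at $T=1.4$ MeV. Per gravitino $N_1=28$, and
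$$T_R<1.9\times10^{11}\ {\rm GeV}\qquad(m_{3/2}=159\ {\rm TeV}).\tag{25}$$
At 126 TeV the same formula gives $T_R<4.6\times10^{10}$ GeV.

A comparison with earlier treatments must also count primaries from off-shell bosons. Above the $Z$ mass, these split into quarks of invariant mass $M$ with probability $\frac{11}4(\alpha_Y/3\pi)\,dM^2/M^2$, where $\alpha_Y=\alpha/\cos^2\theta_W$. This amounts to about 4% of the decays, with roughly 100 long-lived hadrons each by Eq. (21). In total $N_p\simeq8$. Equation (22) then gives $R\simeq2.4$ at 159 TeV, even though the showers of these extra jets are ignored.

These limits matter most when the bino is very light or unstable. For a stable weak-scale bino, its relic density gives a stronger constraint.

## V. Discussion and conclusions

Energetic hadrons injected near weak freeze-out shower on the thermal photons. Under conditions (i)–(iii), the number of long-lived hadrons grows at least as $E^{0.9}$. For lifetimes of 0.1–10 s, the helium limit on $m_\chi Y_\chi$ is therefore nearly independent of the relic mass. At 0.1 s it is stronger than the limit from vacuum fragmentation by an estimated factor of 3 at 1 PeV and 40 at 100 PeV. For a 160 TeV gravitino decaying to a bino, the limit on $T_R$ improves by an estimated factor above two.

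The improvement is confined to heavy, early-decaying relics. We have not strengthened the limits for TeV masses or for decays after helium has formed. In particular, the bound $T_R<5\times10^5$ GeV of Ref. [7] for much lighter gravitinos is unchanged.

Equation (12) is not sharp. It omits the $a_1$, $h_1$ and $K_1$ resonances and all hadrons regenerated by the electromagnetic cascade. Equation (19) also counts secondary kaons and antinucleons as pions. A shower simulation could test conditions (i)–(iii) and would probably tighten the limits further.

## Appendix

**Energy loss.** We use a unit point charge with the pion mass. Larger masses and form factors reduce the loss. The contributions to Eq. (7), in $\mu$b, are as follows.

- *Coulomb and Compton scattering* give [15]
$$0.0891\left[\ln\frac{2E}{e^2T}+\frac12\ln\frac{ET}{m_\pi^2}+0.984\right].$$
This is concave in $u$ and, at fixed $u$, largest at $T_1=0.7$. Its tangent at $u=0.5$ bounds it by $1.61+0.27u$.
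- *Pair production on photons* gives $|dE/dt|=\alpha^3T^2\langle P(\ln k)\rangle/6$, with $P(l)=\frac83l^3-14.45\,l^2+50.96\,l-86.07$ [16]. Here $k=2E\epsilon/(m_\pi m_e)$, and the photon energy $\epsilon$ is averaged with weight $\epsilon/(e^{\epsilon/T}-1)$. Thus $\langle k\rangle=4.1\times10^4u$. Concavity in $k$ at these large values, and the tangent at $u=0.5$, give $0.11+0.12u$.
- *Radiation on thermal $e^\pm$* gives a loss proportional to $E$. The energy-weighted cross sections are $(4\alpha^3/m_\pi^2)\ln(m_\pi/m_D)\simeq0.22\ \mu$b for bremsstrahlung and $5.7\,(19\pi/9)\,\alpha^4/(m_em_\pi)\simeq0.58\ \mu$b for pair production [17]. Here $m_D=eT/\sqrt3$. The factor 5.7 is the logarithm for atomic screening, which overestimates the one for Debye screening. With at most 1.5 leptons per photon, this adds $1.2u$.

The sum is $1.72+1.59u$, which is below Eq. (7).

**Verification of Eq. (17).** The function $\phi$ has a single maximum, and $\Phi$ is decreasing. On an interval $[a,b]$ we may therefore bound the gain from below by taking:

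- the smaller of the two endpoint values of each $\phi(w_R/4u)$;
- the continuum rate $50\,\Phi(1/2a)$;
- the value $f(b)$ in Eq. (16).

The losses are at most $1.75\,z(a)/a+1.6\,z(b)$ for charged hadrons and $3.44\,f(a)/a$ for $\pi^0$. Table IV gives the results.

**Table IV.** Lower bounds on the gains and upper bounds on the losses, in $\mu$b.

| Range of $u$ | $\Phi(1/2a)$ | $\pi^0$ gain | $\pi^0$ loss | $\pi^\pm$ gain | $K^\pm$ gain | Charged loss |
|---|---|---|---|---|---|---|
| 0.0429–0.08 | 0.000 | 52.4 | 40.1 | – | – | – |
| 0.08–0.145 | 0.012 | 48.4 | 29.6 | – | – | – |
| 0.145–0.2 | 0.119 | 32.5 | 23.7 | 20.1 | 12.6 | 10.6 |
| 0.2–0.25 | 0.243 | 25.8 | 21.5 | 20.4 | 13.0 | 10.7 |
| 0.25–0.3 | 0.348 | 24.9 | 20.3 | 20.5 | 13.2 | 10.9 |
| 0.3–0.4 | 0.436 | 22.7 | 19.4 | 18.9 | 14.6 | 11.4 |
| 0.4–0.6 | 0.570 | 21.4 | 18.2 | 19.8 | 16.9 | 12.5 |
| above 0.6 | 0.727 | 18.1 | 16.9 | 18.1 | 18.1 | 9.5 |

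For example, the $K^\pm$ gain on $[0.25,0.3]$ is
$$19.5\,(0.176)(0.25)+18.7\,(0.472)(0.41)+50\,(0.348)(0.5)=13.2 .$$

The last row uses only the continuum. There the first term of Eq. (15) supplies $1.6\,z\,\Phi(1/2u)$ by (i), and we have subtracted this from the charged loss. Since $\phi(v)/v\le(\ln2)^2/\zeta(3)<0.4$,
$$1-\Phi(1/2u)\le\frac1{5u}\le\frac1z .$$
The remainder $1.6\,z(1-\Phi)$ is therefore at most 1.6 for every $u\ge0.6$.

For nucleons, (iii) and Eq. (16) give a gain of at least $25\,\Phi(0.1/u_2)=19.6\ \mu$b. This exceeds every entry in the last column. Equation (17) thus holds in all cases.

**The standard neutron fraction.** Put $\kappa=-dK/dy$, so that $dX_0/dy=-\kappa(X_0-X_{\rm eq})$. Since $|dX_{\rm eq}/dy|\le1/4$ and $\kappa$ is decreasing, $X_0\le X_{\rm eq}+1/(4\kappa)$. At $T_1=1.9$ this gives $X_0\le0.345$, below $\bar X=0.17+0.1\,T_1$.

The solution cannot cross $\bar X$ later if $\kappa(\bar X-X_{\rm eq})\ge0.0773\,T_1^2$. Table V lists the ratio $r$ of the left side to the right side. It has a single shallow minimum, of about 1.5, in the window.

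**The helium integral.** Table II follows from Simpson's rule on the nodes of Table V.

**Table V.** Nodes for Eq. (18).

| $T_1$ | 0.7 | 0.9 | 1.1 | 1.3 | 1.5 | 1.7 | 1.9 |
|---|---|---|---|---|---|---|---|
| $r$ | 1.8 | 1.8 | 1.7 | 1.6 | 1.6 | 1.8 | 2.5 |
| $q$ | 0.0234 | 0.0485 | 0.0851 | 0.133 | 0.189 | 0.250 | 0.312 |
| $K$ | 0.563 | 1.007 | 1.655 | 2.554 | 3.748 | 5.283 | 7.204 |
| $h$ ($10^{-3}$ s) | 10.83 | 7.83 | 4.32 | 1.755 | 0.505 | 0.0985 | 0.0125 |

The function $A$ falls at least as fast as $e^{-t/\tau}$, and the window lasts less than 1.5 s. Hence $\int_t^\infty A\,dt'\le A(t)\min(\tau,1.5\,{\rm s})$. Inserting this bound at the limit (19) reduces the Simpson sum by 9% for $\tau=0.1$ s, and by less for longer lifetimes.

## References

[1] E. Aver et al., arXiv:2601.22238; T.-H. Yeh et al., arXiv:2601.22239; A.-K. Burns, arXiv:2603.22414.

[2] M. H. Reno and D. Seckel, Phys. Rev. D 37, 3441 (1988).

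[3] K. Kohri, Phys. Rev. D 64, 043515 (2001).

[4] M. Kawasaki, K. Kohri and T. Moroi, Phys. Rev. D 71, 083502 (2005).

[5] K. Jedamzik, Phys. Rev. D 74, 103509 (2006).

[6] M. Kawasaki, K. Kohri, T. Moroi and Y. Takaesu, Phys. Rev. D 97, 023502 (2018).

[7] L. Angel, G. Arcadi, M. M. A. Paixão and F. S. Queiroz, arXiv:2501.09120.

[8] S. Bianco, J. Frerick, M. Hufnagel and K. Schmidt-Hoberg, arXiv:2605.26824.

[9] S. Bianco, P. F. Depta, J. Frerick, T. Hugle, M. Hufnagel and K. Schmidt-Hoberg, arXiv:2505.01492.

[10] J. Matthews, Astropart. Phys. 22, 387 (2005).

[11] M. Yu. Khlopov and A. D. Linde, Phys. Lett. B 138, 265 (1984); J. Ellis, J. E. Kim and D. V. Nanopoulos, Phys. Lett. B 145, 181 (1984).

[12] J. Bernstein, L. S. Brown and G. Feinberg, Rev. Mod. Phys. 61, 25 (1989).

[13] S. Navas et al. (Particle Data Group), Phys. Rev. D 110, 030001 (2024).

[14] M. Kawasaki, K. Kohri and N. Sugiyama, Phys. Rev. D 62, 023506 (2000).

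[15] S. Peigné and A. Peshier, arXiv:0710.1266, Eq. (1.8).

[16] G. R. Blumenthal, Phys. Rev. D 1, 1596 (1970); M. J. Chodorowski, A. A. Zdziarski and M. Sikora, Astrophys. J. 400, 181 (1992).

[17] D. E. Groom, N. V. Mokhov and S. I. Striganov, At. Data Nucl. Data Tables 78, 183 (2001), and references therein.
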